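\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\h}{\mathbf{h}}

\begin{document}

\begin{center}
\textbf{\LARGE Complete spectrum of the quasi-periodic $Y(gl_n)$ chain by separation of variables: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{itemize}
\item[ ] \textbf{Abstract.} Maillet and Niccoli showed that the eigenvalues of the transfer matrix of the fundamental $gl_n$ chain on $N$ sites are exactly the solutions of $N$ polynomial equations of order $n$, and that the eigenvectors factorize in their Separation of Variables (SoV) basis. We give a short, self-contained proof. The essential step, that every solution is an eigenvalue, is reduced to one minimal counterexample argument with an explicit quadratic weight. It uses only the fact that a nonzero polynomial of degree less than $N$ cannot have $N$ roots, and it covers non-diagonalizable and non-invertible twists. We also give a short proof of the reformulation by the quantum spectral curve when the twist eigenvalue entering the curve is a simple root of the characteristic polynomial. For $N\geq2$ we show that this reformulation, with its uniqueness clause, is false at a multiple root.
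\end{itemize}

\tableofcontents

\section{Introduction}

In this paper we return to the spectral problem of the lattice models built from the rational $gl_n$-invariant $R$-matrix, with a fundamental representation at each site and a twist matrix $K$ at the boundary. Our aim is a simple proof of the main theorem of Maillet and Niccoli \cite[Theorem 3.1]{MN2}.

The setting is the quantum Separation of Variables initiated by Sklyanin \cite{Skl}, in the form introduced in \cite{MN1}. A basis of covectors is generated by the transfer matrices evaluated at the inhomogeneities, and every eigenvector automatically has a factorized wave function in it. The fusion relations \cite{KRS}, taken at the same points as in \cite{CYSW,MN1}, impose $N$ polynomial equations on the eigenvalues. The difficulty is the converse: one has to show that these equations have no spurious solution.

Let us recall how this has been done. In \cite[Appendix A]{MN2} the action of the transfer matrix on the basis is computed by alternating interpolation and fusion. The resulting terms move up and down the fusion hierarchy, and termination is obtained from a long analysis of nested loops. A second route was given by the same authors for the trigonometric chain \cite[Appendix B]{MN3} and for higher spin $gl_2$ chains \cite{MN4}. There one proves that the transfer matrix is diagonalizable with simple spectrum, checks that the equations have no common component, and compares the number of eigenvalues with B\'ezout's bound. This count does not reach twists with Jordan blocks, which have fewer eigenvalues. Completeness is also known for a different system, the Wronskian Bethe equations, through its identification with the Bethe algebra \cite{MTV,CLV}. SoV bases for other representations were constructed in \cite{RV}. Recent work treats Bethe equations without nesting \cite{ABG} and generalized eigenvectors for $n=2$ \cite{NG}.

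The key point of our proof is that no expansion has to be carried out, and no solution has to be counted. Label the fused transfer matrices by $m$ and the basis covectors by $\h=(h_1,\dots,h_N)$. The error in the eigenvalue equation labelled by $(m,\h)$ is a polynomial. Its values at $N$ suitable points are values of other such errors, for which the integer
\[
h_1^2+\dots+h_N^2-(n-m)(n-m-1)
\]
is strictly smaller. So there is no nonzero error of least weight. The choice of the $N$ points is taken from \cite[Appendix A]{MN2}. The weight, which replaces the whole analysis of loops, is new to our knowledge. No lemma of \cite{MN1,MN2} is assumed.

The paper is arranged as follows. Section 2 defines the model and states the classical fusion properties. Section 3 proves the main theorem, together with the existence of the basis. Section 4, which is not needed for the main theorem, treats the quantum spectral curve of \cite[Theorem 4.1]{MN2}. Appendix A recalls the proof of the fusion properties, and Appendix B proves a non-vanishing lemma used in section 4.

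\section{Transfer matrices of the quasi-periodic $Y(gl_n)$ chain}

Fix $n\geq2$, $N\geq1$, $\eta\neq0$ and an $n\times n$ matrix $K$. The quantum space is $\mathcal H=(\mathbb C^n)^{\otimes N}$, with sites $a=1,\dots,N$. Barred indices denote auxiliary copies of $\mathbb C^n$. With $\mathbb P$ the permutation operator, set $R(\la)=\la+\eta\mathbb P$ and
\begin{equation}
M_{\bar0}(\la)=K_{\bar0}R_{\bar0N}(\la-\xi_N)\cdots R_{\bar01}(\la-\xi_1).
\end{equation}
The inhomogeneities are assumed to satisfy
\begin{equation}\label{gen}
\xi_a-\xi_b\neq j\eta\qquad\text{for }a\neq b,\quad j\in\mathbb Z,\quad |j|\leq n-1 .
\end{equation}
The words ``almost any'' will mean outside the zero set of a nonzero polynomial.

Let $A_m$ be the antisymmetric projector on the spaces $\bar1,\dots,\bar m$. Put $T_0=1$ and, for $1\leq m\leq n$,
\begin{equation}
T_m(\la)=\tr_{\bar1\cdots\bar m}\big[A_m\,M_{\bar1}(\la)M_{\bar2}(\la-\eta)\cdots M_{\bar m}(\la-(m-1)\eta)\big].
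\end{equation}
By the Yang--Baxter equation, the transfer matrices $T_1(\la)$ commute with one another. An \emph{eigenvalue} is a function $t(\la)$ such that $T_1(\la)|t\rangle=t(\la)|t\rangle$ for all $\la$, with a fixed vector $|t\rangle\neq0$. We write
\begin{equation}
X_a=T_1(\xi_a),\qquad d(\la)=\prod_{a=1}^N(\la-\xi_a),\qquad Z_m(\la)=\prod_{r=1}^{m-1}d(\la-r\eta).
\end{equation}
Finally, $e_m$ is the $m$-th elementary symmetric function of the eigenvalues of $K$, with $e_0=1$.

The following facts are classical \cite{KRS,Mol}; a proof is included in Appendix A.

\begin{proposition}\label{fusion}
a) For $1\leq m\leq n$, $T_m(\la)$ is the product of $Z_m(\la)$ and a polynomial of the form $e_m\la^N+(\text{lower order terms})$.

b) The quantum determinant is the scalar $T_n(\la)=e_n\,d(\la+\eta)Z_n(\la)$.

c) For every site $a$ and $0\leq m\leq n-1$,
\begin{equation}\label{fus}
T_{m+1}(\xi_a)=X_a\,T_m(\xi_a-\eta).
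\end{equation}
\end{proposition}

We shall use interpolation in the following form.

\begin{corollary}\label{interp}
Let $1\leq m\leq n-1$, and let $D(\la)$ be the product of $Z_m(\la)$ and a scalar or vector valued polynomial of degree less than $N$. If for each $a$ it vanishes at $\xi_a$ or at $\xi_a-\eta$, then $D=0$.
\end{corollary}

\begin{proof}
By \eqref{gen}, these $N$ points are distinct and none of them is a zero of $Z_m$.
\end{proof}

\section{Complete transfer matrix spectrum in the SoV basis}

\subsection{The SoV covector basis}

Following \cite{MN1}, choose a covector $\langle S|$ and define
\begin{equation}\label{basis}
\langle\h|=\langle S|X_1^{h_1}\cdots X_N^{h_N},\qquad \h\in\{0,\dots,n-1\}^N.
\end{equation}
The matrix $K$ is called \emph{w-simple} if all its eigenspaces are one-dimensional. Equivalently, it has a cyclic covector, that is, a covector $\langle s|$ such that $\langle s|,\langle s|K,\dots,\langle s|K^{n-1}$ are independent. The next statement, and the limit used to prove it, come from \cite{MN1}.

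\begin{proposition}\label{basisprop}
Let $K$ be w-simple and let $\langle S|$ be a tensor product of cyclic covectors of $K$. Then \eqref{basis} is a basis for almost any inhomogeneities. It is also a basis for almost any choice of $\langle S|$ and of the inhomogeneities.
\end{proposition}

\begin{proof}
Since $R(0)=\eta\mathbb P$, taking the trace gives
\begin{equation}\label{Xa}
X_a=\eta\,R_{a,a-1}\cdots R_{a,1}\,K_a\,R_{a,N}\cdots R_{a,a+1},\qquad R_{a,b}=\xi_a-\xi_b+\eta\mathbb P_{ab}.
\end{equation}
Hence $\widehat X_a=X_a/(\eta d'(\xi_a))$ is a polynomial in the ratios $\eta/(\xi_a-\xi_b)$ with constant term $K_a$. It tends to $K_a$ when the inhomogeneities move far apart. In this limit the covectors $\langle S|\prod_a\widehat X_a^{h_a}$ tend to the tensor product basis $\langle S|\prod_aK_a^{h_a}$. Their determinant is rational in the $\xi_a$ and polynomial in $\langle S|$, and it is therefore not identically zero.
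\end{proof}

\subsection{Discrete characterization of the spectrum}

To $x=(x_1,\dots,x_N)\in\mathbb C^N$ we attach polynomials $t_0,\dots,t_n$. We set $t_0=1$, $t_n=T_n$ and, successively for $m=1,\dots,n-1$,
\begin{equation}\label{tm}
t_m(\la)=Z_m(\la)\,d(\la)\left[e_m+\sum_{a=1}^N\frac{x_a\,t_{m-1}(\xi_a-\eta)}{Z_m(\xi_a)\,d'(\xi_a)\,(\la-\xi_a)}\right].
\end{equation}
These are the polynomials $t_m^{(K,\{x\})}$ of \cite{MN2}. Formula \eqref{tm} says that $t_m$ has the form given in Proposition \ref{fusion} a) and that $t_m(\xi_a)=x_at_{m-1}(\xi_a-\eta)$. In particular $t_1(\xi_a)=x_a$.

\begin{theorem}\label{main}
Assume \eqref{gen}, and assume that \eqref{basis} is a basis. Then the eigenvalues of $T_1(\la)$ are exactly the polynomials $t_1(\la)$ attached to the solutions $x$ of the $N$ equations of order $n$
\begin{equation}\label{system}
x_a\,t_{n-1}(\xi_a-\eta)=T_n(\xi_a),\qquad a=1,\dots,N.
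\end{equation}
Each eigenvalue has only one eigenvector up to normalization, and it is given by
\begin{equation}\label{wave}
\langle\h|t\rangle=\prod_{a=1}^Nt_1(\xi_a)^{h_a}.
\end{equation}
If moreover $K$ has $n$ distinct eigenvalues, then for almost any inhomogeneities $T_1(\la)$ is diagonalizable with simple spectrum.
\end{theorem}

\begin{proof}
\emph{Every eigenvalue is a solution.} Let $|t\rangle\neq0$ satisfy $X_a|t\rangle=x_a|t\rangle$ for all $a$. We show by induction that $T_m(\la)|t\rangle=t_m(\la)|t\rangle$ for $m\leq n-1$, the case $m=0$ being trivial. If this holds for $m-1$, then \eqref{fus} gives
\[
T_m(\xi_a)|t\rangle=x_a\,t_{m-1}(\xi_a-\eta)|t\rangle .
\]
For $m\leq n-1$ the right-hand side is $t_m(\xi_a)|t\rangle$, and Corollary \ref{interp} applied to $(T_m-t_m)|t\rangle$ completes the step. For $m=n$ the same line is \eqref{system}. So far the basis has not been used.

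By \eqref{basis} we have $\langle\h|t\rangle=x^{\h}\langle S|t\rangle$, where $x^\h=\prod_ax_a^{h_a}$ and $0^0=1$. As the $\langle\h|$ form a basis, $|t\rangle$ is unique up to normalization and is given by \eqref{wave}.

\medskip
\emph{Every solution is an eigenvalue.} Let $x$ solve \eqref{system}, so that
\begin{equation}\label{sfus}
t_{m+1}(\xi_a)=x_a\,t_m(\xi_a-\eta)\qquad\text{for all }0\leq m\leq n-1.
\end{equation}
Define a vector $|t\rangle\neq0$ by $\langle\h|t\rangle=x^\h$. For $0\leq m\leq n$ and $\h\in\{0,\dots,n-1\}^N$ consider the errors
\[
D_{m,\h}(\la)=\langle\h|\,\big(T_m(\la)-t_m(\la)\big)\,|t\rangle .
\]
Write $\epsilon_a$ for the $a$-th unit vector of $\mathbb Z^N$. The errors have three properties:
\begin{itemize}
\item[(i)] $D_{0,\h}=D_{n,\h}=0$.
\item[(ii)] For $1\leq m\leq n-1$, $D_{m,\h}$ is $Z_m$ times a polynomial of degree less than $N$.
\item[(iii)] $D_{m+1,\h}(\xi_a)=D_{m,\h+\epsilon_a}(\xi_a-\eta)$ whenever $m\leq n-1$ and $h_a\leq n-2$.
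\end{itemize}
The first holds by definition, and the second because the terms $e_m\la^N$ cancel. The third follows from \eqref{fus} and \eqref{sfus}, since $\langle\h|X_a=\langle\h+\epsilon_a|$ and $x_a\langle\h|t\rangle=\langle\h+\epsilon_a|t\rangle$.

Suppose that the errors are not all zero. Choose $D_{m,\h}\neq0$ with the least weight
\begin{equation}\label{weight}
w(m,\h)=\sum_{a=1}^Nh_a^2-(n-m)(n-m-1).
\end{equation}
By (i), $r=n-m$ satisfies $1\leq r\leq n-1$. Consider any site $a$. If $h_a<r$, then $h_a\leq n-2$, and
\[
D_{m,\h}(\xi_a)=D_{m-1,\h+\epsilon_a}(\xi_a-\eta),\qquad w(m-1,\h+\epsilon_a)-w(m,\h)=2(h_a-r)+1<0 .
\]
If $h_a\geq r$, then $h_a\geq1$, and
\[
D_{m,\h}(\xi_a-\eta)=D_{m+1,\h-\epsilon_a}(\xi_a),\qquad w(m+1,\h-\epsilon_a)-w(m,\h)=2(r-h_a)-1<0 .
\]
In both cases the error of smaller weight is zero. Thus $D_{m,\h}$ vanishes at $\xi_a$ or at $\xi_a-\eta$ for every $a$. By (ii) and Corollary \ref{interp} it is zero, a contradiction. In particular $D_{1,\h}=0$ for all $\h$, which means that $T_1(\la)|t\rangle=t_1(\la)|t\rangle$.

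\medskip
\emph{Diagonalizability.} If $K$ has $n$ distinct eigenvalues, choose numbers $c_a$ such that $\sum_ac_aK_a$ has $n^N$ distinct eigenvalues. The discriminant of the characteristic polynomial of $\sum_ac_a\widehat X_a$ is rational in the inhomogeneities, and it has a nonzero limit when they move far apart. So for almost any inhomogeneities this operator has $n^N$ distinct eigenvalues. The family $T_1(\la)$ commutes with it and is therefore diagonal in its eigenbasis. The $n^N$ eigenvalues of $T_1(\la)$ are distinct, since their values at the $\xi_a$ determine those of $\sum_ac_a\widehat X_a$.
\end{proof}

\begin{rem}
The same argument describes the algebra of conserved charges. Let $\mathcal A$ be the quotient of $\mathbb C[x_1,\dots,x_N]$ by the equations \eqref{system}, and let $W\subset\mathcal A$ be the span of the $n^N$ monomials $x^\h$. The classes of $x^\h t_m(\la)$ in $\mathcal A/W$ satisfy (i)--(iii), so they all vanish. Taking $m=1$ and $\la=\xi_a$ gives $x_aW\subset W$, and hence $W=\mathcal A$. By Proposition \ref{fusion} the $X_a$ satisfy \eqref{system}, and their $n^N$ monomials are independent when \eqref{basis} is a basis. In that case $x_a\mapsto X_a$ identifies $\mathcal A$ with the algebra generated by the transfer matrices.
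\end{rem}

\section{Transfer matrix spectrum from the quantum spectral curve}

\subsection{The functional equation}

In this section we assume \eqref{gen} for $|j|=n$ as well. Let $k\neq0$ be a root of
\[
\chi(z)=\det(K-z)=\sum_{j=0}^n(-z)^je_{n-j}.
\]
The quantum spectral curve of \cite{MN2} is the equation
\begin{equation}\label{qsc}
E(\la):=\sum_{j=0}^n\alpha_j(\la)\,\varphi(\la-j\eta)\,t_{n-j}(\la-j\eta)=0,
\end{equation}
where $\alpha_j(\la)=-(-k)^j\prod_{r=0}^{j-1}d(\la+\eta-r\eta)$. Given an entire function $t_1$, we put $x_a=t_1(\xi_a)$, $t_0=1$, $t_n=T_n$, and define $t_2,\dots,t_{n-1}$ from $t_1$ by \eqref{tm}.

\begin{theorem}\label{curve}
Let $K$ be w-simple and let $k\neq0$ be a simple root of $\chi$. The following holds for almost any inhomogeneities. An entire function $t_1$ is an eigenvalue of $T_1(\la)$ if and only if \eqref{qsc} has a monic polynomial solution $\varphi$ of degree at most $N$ with $\varphi(\xi_a)\neq0$ for all $a$. This solution is unique, and up to normalization the eigenvector is
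\begin{equation}\label{wave2}
\langle\h|t\rangle=\prod_{a=1}^N\big(k\,d(\xi_a+\eta)\,\varphi(\xi_a-\eta)\big)^{h_a}\,\varphi(\xi_a)^{n-1-h_a}.
\end{equation}
\end{theorem}

\begin{proof}
As in \cite{MN2}, we evaluate $E$ at the $(n+1)N$ distinct points $\xi_a+s\eta$ with $-1\leq s\leq n-1$. The terms with $j\geq s+2$ vanish because of $\alpha_j$, and those with $j\leq s-1$ because $Z_{n-j}$ divides $t_{n-j}$. For $s=-1$ the remaining term contains $t_n(\xi_a-\eta)=0$. For $s\geq0$ we get
\begin{multline}\label{eval}
E(\xi_a+s\eta)=\alpha_s(\xi_a+s\eta)\big[\varphi(\xi_a)\,t_{n-s}(\xi_a)\\
-k\,d(\xi_a+\eta)\,\varphi(\xi_a-\eta)\,t_{n-s-1}(\xi_a-\eta)\big],
\end{multline}
with $\alpha_s(\xi_a+s\eta)\neq0$. For $s=n-1$ the bracket is the linear form
\[
\ell_a(\varphi)=x_a\,\varphi(\xi_a)-k\,d(\xi_a+\eta)\,\varphi(\xi_a-\eta).
\]

Suppose first that $\varphi$ is a solution as in the statement. Solving \eqref{qsc} for $t_1$ shows that $t_1$ is rational, and being entire it is a polynomial. Divide \eqref{qsc} by $\la^{nN}\varphi(\la)$ and let $\la\to\infty$. Since $\chi(k)=0$ and $k\neq0$, we find $\la^{-N}t_1(\la)\to e_1$. So $t_1$ is also given by \eqref{tm}. Now \eqref{eval} with $s=n-1$ gives $\ell_a(\varphi)=0$, and then \eqref{eval} with $s=0$ gives \eqref{system}, because $\varphi(\xi_a)\neq0$. By Theorem \ref{main}, $t_1$ is an eigenvalue.

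Conversely, let $t_1$ be an eigenvalue and let $\deg\varphi\leq N$. Then $\deg E<(n+1)N$, because $\chi(k)=0$. By \eqref{sfus}, the bracket in \eqref{eval} equals $t_{n-s-1}(\xi_a-\eta)\,\ell_a(\varphi)$. Therefore
\begin{equation}\label{equiv}
E=0\quad\Longleftrightarrow\quad\ell_1(\varphi)=\dots=\ell_N(\varphi)=0 .
\end{equation}
This equivalence holds for any root $k\neq0$. The $N$ linear equations in $N+1$ unknowns have a nonzero solution. By Lemma \ref{nonvan}, no nonzero solution vanishes at any $\xi_a$. The solution space is then one-dimensional, since a larger one would contain a nonzero element vanishing at $\xi_1$. Finally, \eqref{wave2} is \eqref{wave} multiplied by $\prod_a\varphi(\xi_a)^{n-1}$.
\end{proof}

\subsection{The case of a multiple root}

Theorem 4.1 of \cite{MN2} is stated without requiring $k$ to be a simple root, while its proof treats almost any values of the eigenvalues of $K$. The requirement cannot be dropped. The reason is the familiar second polynomial solution of the periodic Baxter equation \cite{PS}.

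\begin{proposition}
Let $K$ be w-simple, let $N\geq2$, and let $k\neq0$ be a multiple root of $\chi$. For almost any inhomogeneities there is an eigenvalue for which the solutions of \eqref{qsc} of degree at most $N$ form a space of dimension at least two. Thus a polynomial $\varphi$ as in Theorem \ref{curve}, if it exists, is not unique.
\end{proposition}

\begin{proof}
There is a $K$-invariant plane $U$ on which $K$ is a Jordan block with eigenvalue $k$. By \eqref{Xa}, the $X_a$ act on $U^{\otimes N}$ as those of the $gl_2$ chain with this twist. In view of \eqref{equiv}, we may thus assume $n=2$.

Choose $\mu$ with $d(\mu+\eta)=d(\mu)$, which is possible as $N\geq2$. By \eqref{gen}, $\mu$ differs from all $\xi_a$ and $\xi_a-\eta$. The polynomial
\[
t_1(\la)=k\,\frac{d(\la+\eta)(\la-\mu-\eta)+d(\la)(\la-\mu+\eta)}{\la-\mu}=2k\la^N+\cdots
\]
satisfies $t_1(\xi_a)t_1(\xi_a-\eta)=k^2d(\xi_a+\eta)d(\xi_a-\eta)$, which is \eqref{system}. Hence it is an eigenvalue. For this eigenvalue, $\ell_a(\varphi)$ is proportional to $(C\varphi)(\xi_a)$, where
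\[
(C\varphi)(\la)=(\la-\mu-\eta)\varphi(\la)-(\la-\mu)\varphi(\la-\eta).
\]
The map $C$ sends the $(N+1)$-dimensional space of polynomials of degree at most $N$ into its hyperplane $\{p:p(\mu)=p(\mu+\eta)\}$, which contains $d$. So $C^{-1}(\mathbb C\,d)$ has dimension at least two, and all the $\ell_a$ vanish on it.
\end{proof}

\section{Conclusion}

We have shown that the completeness of the SoV description of the fundamental $gl_n$ chain follows from the properties (i)--(iii) and the weight \eqref{weight}. The twist enters this argument only through the numbers $e_m$, and we never divide by an eigenvalue. This is why Jordan blocks and singular twists need no separate treatment. The functional form of the result is more sensitive to the twist: for $N\geq2$ it holds, with its uniqueness clause, exactly at the simple nonzero roots of the characteristic polynomial.

\appendix

\section{Appendix A: the fusion properties}

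We recall here the standard proof of Proposition \ref{fusion}. Fix a site $a$ and write $P_i=\mathbb P_{\bar\imath a}$ and $L_i(u)=u+\eta P_i$. We claim that
\begin{equation}\label{onesite}
L_1(u)L_2(u-\eta)\cdots L_m(u-(m-1)\eta)\,A_m=\prod_{r=1}^{m-1}(u-r\eta)\,\Big(u+\eta\sum_{i=1}^mP_i\Big)A_m .
\end{equation}
This is clear for $m=1$. For $i<m$ we have $P_iP_mA_m=P_m\mathbb P_{\bar\imath\bar m}A_m=-P_mA_m$, so that
\[
\Big(u+\eta\sum_{i<m}P_i\Big)L_m(u-(m-1)\eta)\,A_m=(u-(m-1)\eta)\Big(u+\eta\sum_{i\leq m}P_i\Big)A_m .
\]
Since $A_m=A_{m-1}A_m$ and $A_{m-1}$ commutes with $L_m$, the claim follows by induction.

In particular, the product of the $L_i$ in \eqref{onesite} preserves antisymmetry in the auxiliary spaces. Put $\mathcal M_m(\la)=M_{\bar1}(\la)\cdots M_{\bar m}(\la-(m-1)\eta)$. Grouping its factors site by site, we obtain
\begin{equation}\label{fused}
\mathcal M_m(\la)A_m=Z_m(\la)\,K_{\bar1}\cdots K_{\bar m}\prod_{a=N,\dots,1}\Big(\la-\xi_a+\eta\sum_{i=1}^m\mathbb P_{\bar\imath a}\Big)A_m .
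\end{equation}
Taking the trace gives a), because $\tr(K^{\otimes m}A_m)=e_m$. For $m=n$ we have $\sum_i\mathbb P_{\bar\imath a}A_n=A_n$, since $gl_n$ acts on $\Lambda^n\mathbb C^n$ through the trace. This gives b).

Statement c) is trivial for $m=0$. For $m\geq1$ let $G=M_{\bar0}(\xi_a)\,\mathcal M_m(\xi_a-\eta)A_m$. By \eqref{fused}, the image of $G$ is antisymmetric in $\bar1,\dots,\bar m$. It is also antisymmetric in $\bar0,\bar1$. Indeed, the factor at site $a$ in $M_{\bar0}(\xi_a)M_{\bar1}(\xi_a-\eta)$ is
\[
\eta P_0\,(-\eta+\eta P_1)=-\eta^2\,(1-\mathbb P_{\bar0\bar1})P_0 ,
\]
and the factors on its left preserve antisymmetry, by \eqref{onesite} with $m=2$. Hence $G=A'G$, where $A'$ is the antisymmetric projector on $\bar0,\dots,\bar m$. The trace of $G$ over these spaces is $X_aT_m(\xi_a-\eta)$. Since $A_mA'=A'$, the trace of $A'G$ is $T_{m+1}(\xi_a)$. \qed

\section{Appendix B: non-vanishing at the inhomogeneities}

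Here we complete the proof of Theorem \ref{curve}. The idea is that a zero of $\varphi$ at $\xi_c$ produces a double zero in the quasi-classical limit $\eta\to0$, where the curve becomes a first order differential equation.

\begin{lemma}\label{nonvan}
Let $k\neq0$ be a simple root of $\chi$. For almost any inhomogeneities and for every eigenvalue, a nonzero polynomial $\varphi$ of degree at most $N$ with $\ell_1(\varphi)=\dots=\ell_N(\varphi)=0$ vanishes at none of the $\xi_c$.
\end{lemma}

\begin{proof}
Fix $c$. Let $\Delta(x)$ be the determinant of the $N+1$ linear forms $\ell_1,\dots,\ell_N$ and $\varphi\mapsto\varphi(\xi_c)$ in the basis $1,\la,\dots,\la^N$. Then $F=\det_{\mathcal H}\Delta(X_1,\dots,X_N)$ is a homogeneous polynomial in $\xi_1,\dots,\xi_N,\eta$. As the $X_a$ commute, $F$ vanishes exactly when $\Delta(x)=0$ for one of their joint eigenvalues $x$. By homogeneity, it suffices to show that $F$ is not the zero polynomial.

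Suppose that it is. Fix distinct $\xi_a$ and let $\eta\to0$ along a sequence. For each $\eta$ there are a joint eigenvalue $x$ and a polynomial $\varphi$ of norm one and degree at most $N$ with $\varphi(\xi_c)=0$ and all $\ell_a(\varphi)=0$. The equation $\ell_c(\varphi)=0$ forces $\varphi(\xi_c-\eta)=0$. The numbers $\kappa_a=x_a/(\eta d'(\xi_a))$ are eigenvalues of the $\widehat X_a$, so they are bounded. Passing to a subsequence, we may assume that $\kappa_a\to\kappa_a^0$ and $\varphi\to\varphi^0\neq0$. The limit $\varphi^0$ has a multiple zero at $\xi_c$.

The first step of the proof of Theorem \ref{main} gives \eqref{sfus}, and then \eqref{equiv} gives \eqref{qsc}. Define $\psi$, $u_m$ and $y_{m,a}$ by
\[
\psi(\la)=\frac{\varphi(\la)}{d(\la+\eta)},\qquad u_m(\la)=\frac{t_m(\la)}{\prod_{r=0}^{m-1}d(\la-r\eta)}=e_m+\eta\sum_{a=1}^N\frac{y_{m,a}}{\la-\xi_a}.
\]
After division by $-\prod_{r=-1}^{n-1}d(\la-r\eta)$, the curve \eqref{qsc} reads
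\begin{equation}\label{red}
\sum_{j=0}^n(-k)^j\,u_{n-j}(\la-j\eta)\,\psi(\la-j\eta)=0 .
\end{equation}
The relations \eqref{sfus} become $y_{m+1,a}=\kappa_au_m(\xi_a-\eta)$. By induction on $m$, the $y_{m,a}$ therefore have limits $y^0_{m,a}$, and
\[
y^0_{0,a}=0,\qquad y^0_{m+1,a}=\kappa_a^0\,(e_m-y^0_{m,a}),\qquad y^0_{n,a}=e_n .
\]
The last equality comes from Proposition \ref{fusion} b). In terms of $G_a(z)=\sum_j(-z)^jy^0_{n-j,a}$, these relations say that
\[
(\kappa_a^0-z)\,G_a(z)=\kappa_a^0\,\chi(z).
\]
So $G_a(k)=0$ if $\kappa_a^0\neq k$, and $G_a(k)=-k\chi'(k)$ if $\kappa_a^0=k$.

Now subtract $\chi(k)\psi(\la)=0$ from \eqref{red}, divide by $\eta$, and pass to the limit at a point $\la$ different from the $\xi_a$. With $\psi^0=\varphi^0/d$, we obtain
\[
k\chi'(k)\,\frac{\mathrm d\psi^0}{\mathrm d\la}=\psi^0(\la)\sum_{a=1}^N\frac{G_a(k)}{\la-\xi_a}=-k\chi'(k)\,\psi^0(\la)\sum_{a:\,\kappa_a^0=k}\frac1{\la-\xi_a}.
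\]
Since $k\chi'(k)\neq0$, it follows that $\varphi^0$ is a nonzero multiple of $\prod_{a:\,\kappa^0_a\neq k}(\la-\xi_a)$. This polynomial has only simple zeros, a contradiction.
\end{proof}

\end{document}
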